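# Pairing gap and absence of single-particle condensation in a two-dimensional Floquet gas of hard-core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the horizontal and vertical hopping of hard-core bosons in quadrature produces a three-site Floquet Hamiltonian. DMRG on narrow cylinders indicates that its ground state has $s+id$ pairing and no single-particle condensate. We study this drive on the full two-dimensional lattice, with an added nearest-neighbour repulsion of the order of the effective coupling. At small positive density, uniformly in the system size, we prove that unpaired bosons are gapped and that single-particle correlations decay exponentially. We also prove asymptotically complete $s+id$ pair condensation in regions that hold arbitrarily many pairs. Bounds of both kinds persist under the exact drive for exponentially long times. Zero repulsion, and pair order at infinite distance, remain open.

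*Introduction –* Bosons that need a partner in order to move can condense in pairs while single-particle coherence stays short-ranged. This was proposed for hard-core bosons with correlated hopping in Ref. [1]. Quantum Monte Carlo supported the proposal and showed that a nearest-neighbour repulsion is needed there to prevent phase separation [2]. Chen, Huang, Qin and Cai [3] found that a simple periodic drive generates purely correlated hopping with imaginary amplitudes. Their DMRG data on cylinders at filling $1/8$ show exponentially decaying single-particle correlations and algebraic pair correlations with $s+id_{x^2-y^2}$ phases.

To our knowledge, single-particle depletion has not been proved for any of these two-dimensional models. Exact pair condensates are known for other bosonic models at fine-tuned couplings [4]. Pair-breaking gaps have been proved for attractive Hubbard models [5,6], where an on-site term dominates the hopping. Here the same term binds, moves and breaks the pairs, so there is no small coupling. The path weights also have signs, and no gap for pair excitations can be assumed.

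In this work we prove the depletion in two dimensions, using the density as the only small parameter. We obtain it from a stronger property that Ref. [3] does not establish, a volume-independent pairing gap. We fall short of the full picture of Ref. [3] in three respects:

- We add a static repulsion between $0.9J^2/\omega$ and $4J^2/\omega$, where $J$ and $\omega$ are the drive amplitude and frequency. It opposes binding, so the pairing still comes entirely from the drive.
- Our density threshold is not explicit.
- Pair coherence is proved only up to a large finite length.

*Model and Floquet analysis –* Consider hard-core bosons $a_x$ on an $L\times L$ torus with $L$ even. Let $T_j=\sum_x(a_x^\dagger a_{x+e_j}+\mathrm{h.c.})$ and

$$H(t)=J\,(T_1\cos\omega t+T_2\sin\omega t)+\frac{J^2}{\omega}V\sum_{\langle xy\rangle}n_xn_y. \tag{1}$$

The Magnus expansion through first order is $(J^2/\omega)H$, up to local terms of size $J^3/\omega^2$, where

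$$H=\frac i2[T_1,T_2]+V\sum_{\langle xy\rangle}n_xn_y
=i\sum_x n_x\,(Y_x^\dagger X_x-X_x^\dagger Y_x)+V\sum_{\langle xy\rangle}n_xn_y. \tag{2}$$

Here $X_x=a_{x+e_1}+a_{x-e_1}$ and $Y_x=a_{x+e_2}+a_{x-e_2}$. At $V=0$ this is the Hamiltonian of Ref. [3], up to complex conjugation.

The hopping in Eq. (2) acts only on plaquettes that hold exactly two bosons on adjacent sites. One boson, at $x$, stays fixed, and the other moves to the other corner adjacent to $x$. We call this a *rotation about $x$*. Put $\phi_b=1$ on horizontal bonds and $\phi_b=-i$ on vertical bonds. A rotation from bond $b$ to bond $b'$ then has amplitude $-\phi_{b'}\bar\phi_b$.

The lowest state of one pair is therefore $\sum_b\phi_b|b\rangle$, with energy $V-4$. It has $s+id_{x^2-y^2}$ symmetry, since $(1,-i)\propto(1,1)+i(1,-1)$. We define

$$D_b=\bar\phi_b\,a_xa_y\quad(b=\langle xy\rangle),\qquad \hat H=H+\Big(2-\frac V2\Big)N,\qquad K=\hat H-\epsilon N.$$

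Thus $\epsilon$ is the chemical potential measured from the pair threshold. Let $E_0$ be the lowest eigenvalue of $K$. Both $N$ and the sublattice imbalance $Q=N_A-N_B$ commute with $K$.

Throughout we assume

$$2\sqrt6-4<V<4,\qquad 2\sqrt6-4\approx0.899. \tag{3}$$

The upper limit is where a pair ceases to have lower energy than two separated bosons. Distances are in the maximum norm, and $B_R(x)$ is the square of radius $R$ around $x$. The letters $C,c$ denote positive constants that depend only on $V$.

*Floquet pairing without clustering –* We first show that no cluster has lower energy per boson than a pair. The *degree* of a boson is its number of occupied nearest neighbours. Two adjacent bosons of degree one form an *isolated pair*, and all other bosons are *unpaired*.

**Lemma 1.** One has $\hat H=\sum_xh_x$, where $h_x\ge0$ acts on $B_1(x)$ and

$$\langle\psi|h_x|\psi\rangle=\sum_\sigma W_x(\sigma)|\psi(\sigma)|^2+\sum_{\{\sigma,\sigma'\}}\Big|w^{1/2}\bar\phi_b\psi(\sigma)-w^{-1/2}\bar\phi_{b'}\psi(\sigma')\Big|^2. \tag{4}$$

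The second sum runs over pairs of Fock configurations related by a rotation $b\to b'$ about $x$, with positive weights $w$. The function $W_x$ is nonnegative and vanishes if $x$ is empty. It is strictly positive if $x$ holds a boson of degree other than one.

*Proof.* A rotation about $x$ preserves the degree of $x$. Give it weight $w=1$ unless this degree is two.

A boson of degree two is *straight* if its neighbours are opposite, and *bent* otherwise. A bent boson is *closed* if the plaquette spanned by it and its two neighbours is full, and *open* otherwise. Rotations exchange straight and bent. With $\theta=1/\sqrt6$, we use these weights:

| Rotation | Weight | Weight of the reverse |
|---|---|---|
| straight → open | $3\theta/2$ | $4\theta$ |
| straight → closed | $2\theta$ | $3\theta$ |

Each weight is the reciprocal of its reverse. The squares in Eq. (4) therefore reproduce the hopping, and they add a diagonal term $w$ for each available rotation.

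The diagonal part of $\hat H$ gives each boson a budget $2+\frac V2(\deg x-1)$. We redistribute it as follows: in every plaquette with exactly three bosons, each end boson pays $\theta$ to the middle one. The *load* of $x$ is the total weight of the available rotations about $x$, plus its payments, minus its receipts. Let $W_x$ be budget minus load. Payments cancel in the sum over $x$, so $\hat H=\sum_x h_x$.

Consider a plaquette at $x$ in which exactly one of the two neighbours of $x$ is occupied. If the corner diagonal to $x$ is empty, the plaquette gives one rotation. If that corner is occupied, it gives one payment $\theta<1$. No other plaquette increases the load. The cases are:

- Degree 0 or 4: there is no such plaquette, so the load is at most $0$.
- Degree 1 or 3: there are two, so the load is at most $2$.
- Closed: there are two, so the load is at most $2\cdot3\theta=6\theta$.
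- Open: there are two and $x$ receives $2\theta$, so the load is at most $2\cdot4\theta-2\theta=6\theta$.
- Straight: there are two on each side of the line. A side with zero, one or two occupied diagonal corners contributes $2\cdot\frac32\theta$, $2\theta+\theta$ or $2\theta$. The load is at most $6\theta$.

Hence $W_x$ is at least $2-V/2$, $0$, $2+V/2-\sqrt6$, $V$ and $2+3V/2$ for degrees $0,\dots,4$. Equation (3) completes the proof. ∎

In particular $H\ge\frac12(V-4)N$ at every filling. Pairs also repel one another locally.

**Lemma 2.** Let $\Pi_s(x)$ project on configurations in which $B_s(x)$ contains an unpaired boson or at least three bosons. For $L>2s+5$,

$$\Pi_s(x)\le C_s\sum_{y\in B_{s+1}(x)}h_y, \tag{5}$$

where $C_s$ depends only on $s$ and $V$.

*Proof.* Both sides act on the fixed finite set $B_{s+2}(x)$. It suffices to show that a vector $\psi$ annihilated by these $h_y$ vanishes on the configurations in question.

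By Eq. (4), $\psi(\sigma)=0$ if $B_{s+1}(x)$ contains a boson of degree other than one. This covers the case of an unpaired boson in $B_s(x)$. In the remaining case two isolated pairs lie in $B_{s+1}(x)$. Rotate one toward the other within this square until it first touches another boson. This creates a boson of degree at least two, where $\psi$ vanishes. By Eq. (4), vanishing of $\psi$ propagates along these rotations. ∎

Call a boson at $x$ *undisturbed* if $B_4(x)$ contains only this boson and one nearest neighbour of it. Let $P_x$ project on configurations in which $x$ is occupied and not undisturbed. Every unpaired boson has $P_x=1$. Moreover,

$$[P_x,h_x]=0,\qquad P_x\le\Pi_4(x)\le C\sum_{y\in B_5(x)}h_y. \tag{6}$$

The part of a vector in which $x$ is undisturbed has the form $\sum_{b\ni x}\phi_b|b\rangle\otimes\psi_b$, with $\psi_b$ a vector on the complement of $B_4(x)$. Its contribution to $\langle h_x\rangle$ is

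$$\sum_{b\perp b'}\|\psi_b-\psi_{b'}\|^2, \tag{7}$$

summed over the four pairs of perpendicular bonds at $x$.

*Pairing gap, depletion and $s+id$ coherence –* We now turn to positive density.

**Theorem.** There are $\epsilon_0,\Delta,L_0>0$, depending only on $V$, such that the following holds for $0\le\epsilon\le\epsilon_0$ and all even $L\ge L_0$.

(i) *Pairing gap.* As operators, $K-E_0\ge\Delta\,|N_A-N_B|$.

(ii) *Depletion.* Every ground state of $K$ satisfies $|\langle a_x^\dagger a_y\rangle|\le Ce^{-c|x-y|}$.

(iii) *Low-energy states.* If $\langle K\rangle\le E_0+\eta L^2$, the largest eigenvalue $N_0$ of the one-body density matrix satisfies $N_0/L^2\le C(\eta^{1/4}+L^{-1})$.

(iv) *Pair coherence.* Take a ground state that is an eigenvector of $N$ and of the translations, and let $\rho=N/L^2$. Then $\rho\ge c\epsilon$ once $L^2\ge C/\epsilon$, and $\rho\to0$ as $\epsilon\to0$ and $L\to\infty$. If $\rho>0$, all bonds $b,b'$ satisfy

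$$\Big|\frac4\rho\langle D_b^\dagger D_{b'}\rangle-1\Big|\le C\,\frac{1+\mathrm{dist}(b,b')}{\xi},\qquad \xi=\sqrt{\frac{|\ln\rho|}{\rho}}. \tag{8}$$

By (i), every state with odd $N$ lies at least $\Delta$ above the ground state. The balance $N_A=N_B$, which Ref. [3] imposes, holds automatically.

By (iv), the correlators of Ref. [3] are $D_{xx}\simeq D_{yy}\simeq\rho/4$ and $D_{yx}\simeq i\rho/4$, in our sign convention, at distances much less than $\xi$. A square of side $s$ with $\rho^{-1/2}\ll s\ll\xi$ holds $\rho s^2/2\gg1$ pairs. A fraction tending to one of them occupies the single mode $(2s^2)^{-1/2}\sum_bD_b$.

Part (iii) excludes single-particle condensation at *every* sufficiently small fixed filling. Indeed, the thermodynamic ground-state energy density $e(\rho)$ of $\hat H$ is convex, and $0\le e(\rho)\le C\rho^2$ by Eq. (18) below. At small $\rho$ it therefore has a supporting line of slope $\epsilon\in[0,\epsilon_0]$. For this $\epsilon$, fixed-$N$ ground states of density $\rho$ have $\eta\to0$ as $L\to\infty$.

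The proof is in the Supplemental Material. Its main step follows the imaginary-time world lines of unpaired bosons, as is done for the Hubbard model in Ref. [6]. Signs prevent a probabilistic Peierls estimate, so we bound whole sums of histories by operator norms, in the spirit of Refs. [7,8]. A Peierls method for gapless magnets appears in Ref. [9]. In place of a small coupling we use Lemma 3: at low density, halving the terms $h_x$ in any region barely lowers the ground-state energy.

*Experimental considerations –* In the transmon array proposed in Ref. [3], the added term is a static $ZZ$ coupling of size $VJ^2/\omega\ll J$.

The theorem also constrains the exact driven evolution $U(t)$. Let $H_F^{(1)}$ be the Magnus series truncated after first order. For large $\omega/J$ and stroboscopic times, Mori, Kuwahara and Saito [10] prove

$$\|U^\dagger(t)H_F^{(1)}U(t)-H_F^{(1)}\|\le CL^2\big(J^2t\,e^{-c\omega/J}+J^3/\omega^2\big).$$

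Start from a ground state as in (iv). The drive conserves $N$ and translation invariance. Up to times $J^{-1}e^{c\omega/2J}$, it changes $\langle\hat H\rangle/L^2$ by at most $CJ/\omega$.

By (iii), the single-particle condensate density then stays below $C(J/\omega)^{1/4}+C/L$. The proof of Eq. (8) uses only translation invariance and the energy density. So Eq. (8) also persists, provided $J/\omega\le\rho^2/|\ln\rho|$.

*Conclusion and outlook –* With a repulsion in the range (3), the drive of Ref. [3] yields a two-dimensional gas with a pairing gap, no single-particle condensate, and $s+id$ coherence over many pair spacings.

The restriction on $V$ enters only through Lemma 1. Reaching $V=0$ calls for a sharper local inequality against clustering, which we have not found.

Extending Eq. (8) to infinite distance is a condensation problem at fixed density. The recent solution for three-dimensional hard spheres [11] uses positive path weights. Here, carrying a boson around two diagonally adjacent bosons gives a gauge-invariant sign $-1$, so that method does not apply directly.

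## Supplemental Material

### A. Weakening the Hamiltonian locally

**Lemma 3.** For every $\delta>0$ there are $\epsilon_0,L_0>0$ such that, for $0\le\epsilon\le\epsilon_0$, $L\ge L_0$ and every set $S$ of sites,

$$K_S:=K-\tfrac12\sum_{x\in S}h_x\ \ge\ E_0-\delta|S|. \tag{9}$$

*Proof.* Let $\psi$ be a ground state of $K_S$. Using it as a trial state for $K$, we see that it suffices to prove $\langle h_x\rangle\le\delta$ for every $x$. Translating $S$, we may take $x=0$. Write $B_R=B_R(0)$ and

$$u(R)=\sum_{x\in B_R}\langle h_x\rangle,\qquad m(R)=\sum_{x\in B_R}\langle n_x\rangle.$$

*A trial state.* Fix integers $R\ge5$ and $d\ge1$. For a bond $b$ whose nearer end is at distance $|b|$ from the origin, put $g_b=\min\{1,(|b|-R)_+/d\}$.

Given a configuration $\sigma$, delete all unpaired bosons in $B_R$, and keep each isolated pair $b$ independently with probability $g_b^2$. Let $p(\zeta|\sigma)$ be the probability that the deleted set is $\zeta$, and define

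$$M_\zeta|\sigma\rangle=\sqrt{p(\zeta|\sigma)}\,|\sigma\setminus\zeta\rangle.$$

These operators act on $B_{R+d+1}$ and satisfy $\sum_\zeta M_\zeta^\dagger M_\zeta=1$. Let $\langle\cdot\rangle'$ denote expectations in the state $\sum_\zeta M_\zeta|\psi\rangle\langle\psi|M_\zeta^\dagger$.

This state is empty in $B_R$, so $\langle h_x\rangle'=0$ there. Outside $B_{R+d+2}$ we have $\langle h_x\rangle'=\langle h_x\rangle$. The coefficients of the $h_x$ in $K_S$ lie in $[\frac12,1]$, so the variational principle gives

$$\tfrac12u(R)\le\sum_{R<|x|\le R+d+2}\langle h_x\rangle'+C\epsilon(R+d)^2. \tag{10}$$

For $x$ in this shell, split $\psi$ into three parts. The part with $x$ empty contributes nothing to $\langle h_x\rangle'$. The part $P_x\psi$ alone contributes at most $\|h_x\|\langle P_x\rangle$.

On the undisturbed part, the deletions outside $B_4(x)$ do not depend on which bond at $x$ is occupied. By Eq. (7), this part alone contributes $\sum_{b\perp b'}\|g_b\psi_b-g_{b'}\psi_{b'}\|^2$. Since $|g_b-g_{b'}|\le1/d$, the Cauchy–Schwarz inequality gives

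$$\langle h_x\rangle'\le4\langle h_x\rangle+C\langle P_x\rangle+Cd^{-2}\langle n_x\rangle. \tag{11}$$

*The limit.* Suppose the claim fails. Then $u(0)>\delta$ along a sequence with $\epsilon\to0$ and $L\to\infty$. Pass to a subsequence on which $u(R)$ and $m(R)$ converge for every $R$, and use the same letters for the limits.

Equation (10) with $d=1$ gives $u(R)\le CR$. Cover $B_R$ by disjoint squares of radius $s$. Each holds at most $2+(2s+1)^2\Pi_s$ bosons, so Lemma 2 gives

$$m(R)\le CR^2/s^2+C_s'R\qquad(R\ge s).$$

As $s$ is arbitrary, $m(R)/R^2\to0$.

Equations (6), (10) and (11) give

$$u(R-5)\le C\,[u(R+d+7)-u(R-5)]+Cd^{-2}m(R+d+2).$$

Add $Cu(R-5)$ to both sides, as in the hole-filling argument of Ref. [12]. With $\vartheta=C/(C+1)<1$,

$$u(R-5)\le\vartheta\,u(R+d+7)+d^{-2}m(R+d+2).$$

Fix $j$ with $\vartheta^j\le1/4$. For large $R$, iterate $j$ times with $d=\lfloor R/j\rfloor-12$. This yields

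$$u(R)\le\tfrac14u(2R)+j\,d^{-2}m(2R)=\tfrac14u(2R)+o(1).$$

Since $4^{-k}u(2^kR)\to0$ as $k\to\infty$, iterating again shows that $u(R)\to0$ as $R\to\infty$. But $u$ is nondecreasing and $u(0)\ge\delta$, a contradiction. ∎

### B. Proof of the pairing gap (i)

Let $\psi$ be a lowest eigenvector of $K$ in a sector $Q\ne0$, with energy $E_Q$. A unit translation reverses $Q$, so we take $Q>0$. We will choose constants in the order $\alpha$, $r$, $\ell$, $\delta$. Lemma 3 then fixes $\epsilon_0$ and $L_0$.

*Histories.* Put $\kappa=\|h_x\|$ and $G_x=(\kappa-h_x)P_x$. By Eq. (6), $0\le G_x\le\kappa P_x$. We have

$$K=\sum_x\big[\kappa P_x+h_x(1-P_x)-G_x\big]-\epsilon N.$$

Expand $e^{-\beta E_Q}=\langle\psi|e^{-\beta K}|\psi\rangle$ in the Fock basis as a Dyson series in the $G_x$ and in the off-diagonal parts of $h_x(1-P_x)$. This is an absolutely convergent sum over histories with complex weights.

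Call each occurrence of $G_x$ an *event* at $x$. An event changes the set of unpaired bosons only within $B_3(x)$. The other jumps rotate an undisturbed pair and do not change this set.

Cut the torus into a rectangular grid of boxes with sides between $\ell$ and $2\ell$. Take $\beta\ge4\ell$ to be a multiple of $\ell$, and cut $[0,\beta]$ into slabs of length $\ell$. A *cell* is a box times a slab. The *activity* of a history in a cell $q$ is

$$A_q=\#\{\text{events in }q\}+\int_{\text{slab}}\sum_{x\in\text{box}}P_x\,dt.$$

*An operator-norm bound.* Let $\mathcal U$ be any set of cells. Weight each history by $\exp(\sum_{q\in\mathcal U}z_qA_q)$, where $\operatorname{Re}z_q=\alpha>0$. In each slab this replaces $K$ by

$$K(z)=K-\sum_x\big[z_xP_x+(e^{z_x}-1)G_x\big].$$

Here $z_x=z_q$ in the cells of $\mathcal U$, and $z_x=0$ elsewhere. Because $0\le G_x\le\kappa P_x$, the Hermitian part of $K(z)$ is at least

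$$K-[\alpha+(e^\alpha-1)\kappa]\sum_{x:\,z_x\ne0}P_x.$$

By Eq. (6), we can fix $\alpha$, depending only on $V$, so that this is at least $K_S$, where $S$ is the set of sites within distance 5 of $\{x:z_x\neq0\}$.

Choose $\delta$ with $\ell(2\ell+10)^2\delta\le1$. The norm of $e^{-\ell K(z)}$ is at most $e^{-\ell\lambda}$, where $\lambda$ is the lowest eigenvalue of the Hermitian part. Applying Lemma 3 in each slab, the weighted sum over histories has modulus at most

$$e^{-\beta E_0+|\mathcal U|}. \tag{12}$$

The functions $f_k(A)=(1-|A-k|)_+$, $k=0,1,\dots$, sum to one for $A\ge0$. Insert this partition of unity in every cell. Each cell acquires a label $k_q$ with $|A_q-k_q|<1$.

The function $e^{-\alpha y}(1-|y|)_+$ is Lipschitz with compact support, so its Fourier transform $\mu$ is integrable. Thus

$$f_k(A)=e^{-\alpha k}\int\mu(s)\,e^{-isk}\,e^{(\alpha+is)A}\,ds.$$

Prescribe the labels on $\mathcal U$ and sum over all other labels. By Eq. (12), the result has modulus at most

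$$e^{-\beta E_0}\prod_{q\in\mathcal U}C_1e^{-\alpha k_q}, \tag{13}$$

where $C_1=e\|\mu\|_1$ does not depend on $\ell$.

*Imbalance forces activity.* Call a cell *hot* if $k_q\ge r$ and *cold* otherwise, and set $\ell=200r$. Distances between cells are measured in cell units. Let $\Gamma$ be the set of hot cells that lie in the first two slabs, or are linked to such a cell by a chain of hot cells with steps of length at most 3. We claim that every labelled history of nonzero weight satisfies

$$\sum_{q\in\Gamma}k_q\ge Q\beta/29. \tag{14}$$

Draw the world lines of the unpaired bosons, and cut them at every event within distance 3. Regard the resulting vertical segments as edges of a graph. Its vertices are the events, a source at $t=0$, and a sink at $t=\beta$. Orient edges upward on sublattice $A$ and downward on sublattice $B$.

Isolated pairs carry no imbalance, so in-degree equals out-degree at every event, and the net flow out of the source is $Q$. There are therefore $Q$ edge-disjoint paths from source to sink, none of which repeats a vertex. Their total duration is at least $Q\beta$, and $P_x=1$ along them.

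Suppose one of these paths visits a cell $q$. Since $\beta\ge4\ell$, the path also has a point outside the $3\times3\times3$ block around $q$. To reach it, the path must accumulate within the block either a duration $\ell$ or at least $\ell/6-1$ events, because each event displaces it by at most 6. The block therefore has total activity at least $27r$, and it contains a hot cell.

Successive cells visited by a path are at distance at most 1, so the associated hot cells are at distance at most 3. The path starts in the first slab, so all these hot cells belong to $\Gamma$.

Every visited cell is thus within distance 1 of $\Gamma$. A visited hot cell lies in $\Gamma$ and has $A_q\le2k_q$. There are at most $27|\Gamma|$ visited cold cells, each with $A_q<r$. Hence

$$Q\beta\le\sum_{q\text{ visited}}A_q\le2\sum_{q\in\Gamma}k_q+27r|\Gamma|\le29\sum_{q\in\Gamma}k_q,$$

which is Eq. (14).

*Summation.* Let $\mathcal U(\Gamma)$ consist of the first two slabs and all cells within distance 3 of $\Gamma$. Then $|\mathcal U(\Gamma)|\le343|\Gamma|+2L^2$.

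A labelling produces a given possible set $\Gamma$ exactly when $\Gamma$ is hot and $\mathcal U(\Gamma)\setminus\Gamma$ is cold. The other labels are unrestricted, so Eq. (13) applies. Labels that violate Eq. (14) contribute zero for each history and can be omitted. Using Eq. (14) on half of the exponent gives

$$e^{-\beta E_Q}\le e^{-\beta(E_0+\alpha Q/58)}\sum_\Gamma C_2^{\,343|\Gamma|+2L^2}e^{-\alpha r|\Gamma|/2}, \tag{15}$$

where $C_2=C_1/(1-e^{-\alpha/2})$.

Together with the first two slabs, $\Gamma$ is a connected set in a graph of bounded degree. The number of possible $\Gamma$ with $n$ cells is therefore at most $C_3^{\,n+L^2}$, with $C_3$ an absolute constant.

Choose $r$ so that $C_3C_2^{343}e^{-\alpha r/2}\le1/2$. The sum in Eq. (15) is then bounded independently of $\beta$. Letting $\beta\to\infty$ at fixed $L$ gives $E_Q\ge E_0+\Delta Q$ with $\Delta=\alpha/58$. ∎

### C. Correlation functions

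*Proof of (ii).* We use the filter method of Hastings and Koma [13], which here needs a gap only in the sectors $Q=\pm1$. By (i), a ground state has $Q=0$. For $x\ne y$ and evolution under $K$, it follows that

$$F(t):=\langle[a_x^\dagger(t),a_y]\rangle=\int e^{-iEt}d\nu_+(E)-\int e^{iEt}d\nu_-(E).$$

The complex measures $\nu_\pm$ are supported in $[\Delta,\infty)$. Each has total mass $\langle a_x^\dagger a_y\rangle$ and total variation at most one. For $\gamma>0$,

$$\frac i{2\pi}\int F(t)\,e^{-\gamma t^2}\frac{dt}t=\frac12\int\operatorname{erf}\Big(\frac E{2\sqrt\gamma}\Big)\,d(\nu_++\nu_-).$$

The right side differs from $\langle a_x^\dagger a_y\rangle$ by at most $e^{-\Delta^2/4\gamma}$.

On the left, $|F|\le2$, and the Lieb–Robinson bound [13,14] gives $|F(t)|\le C(e^{v|t|}-1)e^{-|x-y|}$, with $v$ independent of $L$. Split the integral at $|t|=|x-y|/2v$ and take $\gamma=1/|x-y|$. All terms are then at most $Ce^{-c|x-y|}$. ∎

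*Proof of (iii).* This is a quantitative form of the incompatibility between a charge gap and condensation [15]. Given $|f_x|\le1$, define

$$\Phi_f=\sum_x(f_xa_x^\dagger+\bar f_xa_x),\qquad \Omega=\sum_x(-1)^x(f_xa_x^\dagger-\bar f_xa_x),$$

where $(-1)^x$ is the sublattice sign. Then $\Omega$ is anti-Hermitian and $[Q,\Omega]=\Phi_f$.

Conjugate the inequalities $K-E_0\ge\pm\Delta Q$ by $e^{\pm t\Omega}$, respectively, and average them. The terms linear in $[K,\Omega]$ cancel, and all double commutators have norm at most $CL^2$. So for every real $t$,

$$K-E_0+Ct^2L^2\ge\Delta t\,\Phi_f. \tag{16}$$

Let $\Theta=\Phi_f/2L^2$ and $\chi_\pm=(\cos\Theta\pm\sin\Theta)/\sqrt2$. Then $\chi_+^2+\chi_-^2=1$ and $\chi_+^2-\chi_-^2=\sin2\Theta$. Also,

$$\sum_\pm\chi_\pm K\chi_\pm=\tfrac12\sum_\pm e^{\pm i\Theta}Ke^{\mp i\Theta}\le K+CL^{-2}.$$

Multiply Eq. (16) at $\pm t$ by $\chi_\pm$ on both sides, and add. Since $\|2\Theta\|\le1$ and $y\sin y\ge y^2/2$ for $|y|\le1$, we get for $t>0$

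$$\frac{\Delta t}{2L^2}\langle\Phi_f^2\rangle\le\eta L^2+CL^{-2}+Ct^2L^2.$$

Taking $t=(\eta+L^{-4})^{1/2}$ gives

$$\langle\Phi_f^2\rangle\le CL^4(\eta+L^{-4})^{1/2}. \tag{17}$$

Let $\varphi$ be the normalized orbital with occupation $N_0$. Since $N_0|\varphi_x|^2\le\langle n_x\rangle\le1$, we may take $f=\sqrt{N_0}\,\varphi$. Then $2N_0^2\le\langle\Phi_f^2+\Phi_{if}^2\rangle$, and Eq. (17) proves (iii). ∎

*Proof of (iv).* We first show that the lowest energy $\hat E(N)$ of $\hat H$ with $N=2n$ bosons satisfies, for small $\rho$,

$$\hat E(N)\le CL^2\rho^2/|\ln\rho|. \tag{18}$$

We use a logarithmic Jastrow factor, as for the dilute planar Bose gas [16]. Let $f(s)$ equal $0$ for $s\le10$, $\ln(s/10)/\ln(R/10)$ for $10\le s\le R$, and $1$ beyond $R$. Place pairs on bonds $b_1,\dots,b_n$ with amplitude

$$F_n\prod_i\phi_{b_i},\qquad F_n=\prod_{i<j}f(|b_i-b_j|),$$

where distances are between bond midpoints.

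Choose $R^2=cL^2/n$ with $c$ small. The labelled norms $Z_k=\sum F_k^2$ then satisfy

$$Z_k\ge(2L^2-CkR^2)Z_{k-1}\ge L^2Z_{k-1}\qquad(k\le n).$$

All bosons in this state are undisturbed, and remain so after one rotation, so the energy is given by Eq. (7). Rotating pair $i$ changes $F_n$ by at most $F_{n-1}\sum_{j\ne i}|\nabla f(b_i-b_j)|$. Here $\nabla f$ is the change of $f$ under that rotation, and $F_{n-1}$ omits pair $i$.

Square this bound, and in each term drop the factors $f\le1$ that involve the summed indices. We have $\sum|\nabla f|^2\le C/\ln R$ and $\sum|\nabla f|\le CR/\ln R$. Therefore

$$\hat E(N)\le\frac{CL^2}{Z_n}\Big[\frac{n^2Z_{n-2}}{\ln R}+\frac{n^3R^2Z_{n-3}}{\ln^2R}\Big]\le\frac{Cn^2}{L^2\ln R},$$

where terms with a negative index are absent. This is Eq. (18).

Next we bound the density. For $L^2\ge C/\epsilon$, applying Eq. (18) at a density equal to a small multiple of $\epsilon$ gives $E_0\le-c\epsilon^2L^2$. Since $\hat H\ge0$, the ground state has $\rho\ge c\epsilon$. Also $E_0\le0$ implies $\langle\hat H\rangle\le\epsilon L^2$. Lemma 2 then gives $\rho\le C/s^2+C_s'\epsilon$ for every $s$ and large $L$, so $\rho\to0$ as claimed. Decreasing $\epsilon_0$ and increasing $L_0$, we may assume that $\rho$ is small.

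The ground state has even $N$ by (i), and it minimizes $\hat H$ at this $N$. By translation invariance and Eq. (18),

$$\bar e:=\langle h_x\rangle\le C\rho^2/|\ln\rho|.$$

For perpendicular bonds $b,b'$ meeting at $x$, Eqs. (6) and (7) give

$$\|(D_b-D_{b'})\psi\|\le\langle h_x\rangle^{1/2}+2\langle P_x\rangle^{1/2}\le C\sqrt{\bar e}.$$

Chaining such steps gives $\|(D_b-D_{b'})\psi\|\le C(1+\mathrm{dist}(b,b'))\sqrt{\bar e}$ for arbitrary bonds.

Finally, $\|D_b\psi\|^2\le\rho$. The operator $\sum_bD_b^\dagger D_b=\frac12\sum_xn_x\deg x$ differs from $N/2$ by at most $C\sum_xP_x$. Translation invariance and the bound for perpendicular bonds then give $\|D_b\psi\|^2=\rho/4+O(\sqrt{\rho\bar e})$ for both orientations. Hence

$$|\langle D_b^\dagger D_{b'}\rangle-\rho/4|\le C\,(1+\mathrm{dist}(b,b'))\sqrt{\rho\bar e},$$

which is Eq. (8). ∎
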